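# The Strong Z₂ Invariant of a Disordered Supercell: Exponentially Certain in a Mobility Gap, a Fair Coin in a Mean-Field Metal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distribution of the strong Z₂ invariant of a 3-dimensional disordered sample, computed with twisted boundary conditions at fixed filling and without inversion symmetry, in two regimes. Firstly, in a mobility gap, a supercell of side $L$ returns the index of the infinite system with probability at least $1-e^{-cL}$, simultaneously for all fillings. Secondly, we treat a mean-field metal whose Gaussian spin-orbit hopping decays as an arbitrarily high power of the distance. At all but a vanishing fraction of the fillings, the invariant converges to a fair coin. In fact, the indices of the six time-reversal invariant planes, at any fixed number of consecutive fillings, become independent fair coins.

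---

Time-reversal symmetric insulators in three dimensions are separated into ordinary and topological ones by a strong Z₂ invariant [1,2]. The standard way to apply this invariant to a disordered sample is to repeat the sample periodically and use the twist angles as a Brillouin zone [1,3,4]. Leung and Prodan [5] did so for a model of Bi₂Se₃, with ten configurations per data point on an $8\times8\times8$ lattice. When the Fermi level lay among localized states, all configurations gave the same sign. When it lay among extended states, both signs occurred.

The rigorous theory that followed concerns a different quantity, a Fredholm index of the infinite sample. It is well defined in a mobility gap [6,7]. Stoiber [8] proved that it is constant along paths preserving the mobility gap, using a spectral localizer built from the infinite-volume Fermi projection. These results do not address the supercell invariant, whose convergence is still invoked on physical grounds [9].

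Less is known in the metal. The fluctuations of Z₂ indices have been studied numerically [4,5,10], and those of Chern numbers numerically and by scaling arguments [11,12]. Exact distributions exist for winding numbers of chiral random matrices on a circle [13]. We know of no theorem on the distribution of a Z₂ invariant in a metal.

This work has two aims. The first is to prove the self-averaging observed in Ref. [5], with an exponential rate and for a class of models containing theirs. The second is to prove that the invariant fluctuates in a metal and to find its limiting law. The idea there is to isolate many independent components of the disorder, each acting on a small patch of twist angles and each able to reverse the sign. Splitting local perturbations off a Gaussian field is familiar from the barrier method of Nazarov and Sodin [15].

The scope of both results should be stated plainly. The first assumes localization and does not locate the mobility edges. The second is proved in Wegner's many-orbital limit [14], or for spread-out hopping, and it uses a power-law tail. It does not cover the nearest-neighbor four-band model at fixed disorder as $L\to\infty$.

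## I. The twisted boundary conditions

Each site of $\mathbb Z^3$ carries $N$ Kramers doublets, and time reversal $\theta$ acts on-site with $\theta^2=-1$. A Hamiltonian commuting with $\theta$ and with translations by $L\mathbb Z^3$ has Bloch matrices
$$H(k)_{ab}=\sum_{m\in\mathbb Z^3}H_{a,b+Lm}\,e^{ik\cdot m},\qquad \theta H(k)\theta^{-1}=H(-k).$$
Here $a,b$ run over the $M=2NL^3$ states of the supercell. We write $e_1\le\dots\le e_M$ for the eigenvalues and $u_i$ for the eigenvectors. At *filling* $n$ the lowest $2n$ levels are occupied, and the direct gap is
$$g_n(k)=e_{2n+1}(k)-e_{2n}(k).$$

## II. The Z₂ invariants

Let $\Pi$ be one of the six planes $k_a\in\{0,\pi\}$, and suppose $g_n>0$ on $\Pi$. Its index is given by the Fu–Kane formula [16]
$$\nu_n(\Pi)=\exp\Big[\frac i2\Big(\oint_{\partial\Pi_+}\mathcal A-\int_{\Pi_+}\mathcal F\Big)\Big]=\pm1. \tag{1}$$
Here $\Pi_+$ is half of the plane, $\mathcal F$ is the Berry curvature of the occupied states, and $\mathcal A$ is their Berry connection in a time-reversal symmetric frame on $\partial\Pi_+$. This agrees with the Pfaffian formula used in Ref. [5]; see Ref. [17]. The strong invariant is
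$$\Xi_n=\nu_n(\{k_1=0\})\,\nu_n(\{k_1=\pi\}).$$

For infinite samples, adjoin an auxiliary spin and set $F=\sigma\cdot(x-x_0)/|x-x_0|$, with $x_0=(\frac12,\frac12,\frac12)$. If $P$ is a $\theta$-invariant projection and $[F,P]$ is compact, define [6,7]
$$\operatorname{Ind}P=(-1)^{\dim\ker (PFP|_{\operatorname{Ran}P})}.$$

For a periodic Hamiltonian with a spectral gap, $\operatorname{Ind}P=\Xi_n$. This is a standard consequence of the K-theoretic classification [6,18,19]. Both sides are homomorphisms on the group $\mathbb Z_2^4$ of stable classes, trivial on the three stacked generators and nontrivial on the fourth.

We need a quantitative form of the locality of the index.

**Lemma 1.** *There is an absolute constant $\varepsilon_0>0$ with the following property. Let $P,P'$ be projections as above and $\chi:\mathbb Z^3\to[0,1]$. Suppose that $\chi(P-P')$, and the commutators of $P$ and $P'$ with $\chi$ and with $(1-\chi)F$, have norm at most $\varepsilon_0$. Then $\operatorname{Ind}P=\operatorname{Ind}P'$.*

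*Proof.* Put $S=PFP$ and $U=1-P(1+e^{i\pi S})$. This operator is unitary, and its eigenvalue $-1$ has multiplicity $\dim\ker(S|_{\operatorname{Ran}P})$.

Let $\Theta$ be the product of $\theta$ and the time reversal of the auxiliary spin. Then $\Theta^2=1$ and $\Theta S\Theta^{-1}=-S$. Hence $U$ commutes with $\Theta$ and is real orthogonal. With the entire function $\varphi(t)=-(1+e^{i\pi t})/(1-t^2)$,
$$U-1=(P-S^2)\varphi(S)=P[P,F]FP\,\varphi(S).$$
So $U-1$ is compact, and $(1-\chi)(U-1)=O(\varepsilon_0)$. The same holds for $U'$.

Expanding the exponential and commuting $\chi$ through each term gives $\chi(U-U')=O(\varepsilon_0)$. Thus $\|U-U'\|<2$ for small $\varepsilon_0$. The logarithm of $U'U^{-1}$ then joins $U$ to $U'$ through real orthogonal operators of the form identity plus compact. Non-real eigenvalues come in conjugate pairs, so the parity of the multiplicity of $-1$ is constant along this path. ∎

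## III. The model

We consider
$$H=H_0+W\sum_{x,a}\omega_{xa}\mathbf 1_{xa}+\lambda X.$$
The term $H_0$ is translation invariant, of finite range, and commutes with $\theta$. The operator $\mathbf 1_{xa}$ projects on the $a$-th doublet at $x$. The $\omega_{xa}$ are independent, with a common bounded density on $[-\frac12,\frac12]$. The model of Ref. [5] has $N=2$ and $\lambda=0$.

The random spin-orbit hopping is $X=(Y+\theta Y\theta^{-1})/\sqrt2$. The Hermitian matrix $Y$ has otherwise independent centered Gaussian entries, circular complex off the diagonal. An entry between sites $x$ and $y$ has variance
$$\frac1{2NR^3}\Big(1+\frac{|x-y|}R\Big)^{-2\alpha},\qquad \alpha>5,\quad R\ge1 .$$
In a supercell, the random variables are drawn independently for one period and then repeated.

For $\lambda=0$, a bounded open interval $I$ is a *mobility gap* if the Aizenman–Molchanov bound [20] holds. That is, for some $s\in(0,1)$ and $C,\mu>0$,
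$$\mathbb E\,\|(H-E-i\eta)^{-1}(x,y)\|^s\le Ce^{-\mu|x-y|}\qquad(E\in I,\ \eta\ne0). \tag{2}$$
For each $E\in I$, the index of the Fermi projection is then almost surely defined and non-random [6,8].

**Theorem 1.** *Let $\lambda=0$ and $W>0$, and assume (2). The almost sure index has one value $\Xi_\infty$ throughout $I$. For each compact interval $J\subset I$ there is $c>0$ such that, for large $L$, the following holds with probability at least $1-e^{-cL}$. For every $n$ with $e_{2n}(0)\in J$,*
$$\max_k e_{2n}(k)<\min_k e_{2n+1}(k)\qquad\text{and}\qquad \Xi_n=\Xi_\infty .$$

So the reordering of occupied and empty levels under twisting, a concern raised in Ref. [5], is exponentially unlikely.

**Theorem 2.** *Fix $\alpha>5$, $\lambda>0$, $W\ge0$ and an integer $p\ge1$. Let $M\to\infty$ with $L/R\ge1$ bounded, and with the norm and range of $H_0$ bounded. All the $\nu_n(\Pi)$ are almost surely defined. Let $\Delta_n$ be the total variation distance between the joint law of the $6p$ signs*
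$$\nu_{n+i}(\Pi),\qquad 0\le i<p,$$
*and the uniform law on $\{\pm1\}^{6p}$. Then $M^{-1}\sum_n\Delta_n\to0$. In particular, $\mathbb P(\Xi_n=-1)\to\frac12$ outside a vanishing fraction of the fillings.*

The limit includes two standard cases:

- $R=1$, any fixed $L$, and $N\to\infty$, for instance many coupled copies of the Bi₂Se₃ model;
- $N=2$ and $L\to\infty$, with $R$ proportional to $L$.

In both cases the bulk eigenvectors are completely delocalized [24]. Some fillings must be excluded, since spectral gaps may survive.

## IV. Effect of disorder: the mobility gap

We prove Theorem 1. Center the supercell at the origin, and let $H^L$ be the periodic repetition of the configuration of $H$ inside it. Put $\ell=\varepsilon L$, with $\varepsilon$ a small constant. A topological sample with open boundaries has surface states, so we build an approximate resolvent from infinite samples only.

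**The periodic resolvent.** For $x$ in the supercell, let $H^x$ agree with $H^L$ within distance $2\ell$ of $x$, with independent variables filled in elsewhere. It has the law of $H$. For $|x|\le L/4$ take $H^x=H$. Define
$$\Gamma_z(x,y)=(H^x-z)^{-1}(x,y)\,1_{|x-y|\le\ell},$$
and extend periodically. Then
$$\Gamma_z(H^L-z)=1+Z_z, \tag{3}$$
where $Z_z$ involves only Green functions between points at distance $\ell+O(1)$. For $\operatorname{Re}z=E\in I$, Eq. (2) gives
$$\mathbb E\|Z_z\|^s\le CL^6e^{-\mu\ell},\qquad \mathbb E\|\Gamma_z\|^s\le CL^3 .$$

Take $z=E+ie^{-\mu\ell/4}$. Outside an event of probability $e^{-cL}$ we have $\|Z_z\|\le\frac12$ and $\|\Gamma_z\|\le e^{\mu\ell/8}$. By (3),
$$\operatorname{dist}(E,\operatorname{spec}H^L)\ge\tfrac14e^{-\mu\ell/8}. \tag{4}$$

**The Fermi projections.** We use the principal value formula
$$P=\frac12-\frac1{2\pi}\int(H-E-i\eta)^{-1}d\eta .$$
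As in Ref. [21], for $x\ne y$,
$$\int\mathbb E\|(H-E-i\eta)^{-1}(x,y)\|\,d\eta\le Ce^{-\mu|x-y|}. \tag{5}$$
For bounded $\eta$ this follows from (2) and the bound $|\eta|^{-1}$ on the resolvent. For large $\eta$ it follows from the Neumann series.

Let $P^L$ and $P^x$ be the Fermi projections of $H^L$ and $H^x$. Let $\tilde P$ be the periodic operator with entries $P^x(x,y)1_{|x-y|\le\ell}$. Equation (3) gives
$$(H^L-z)^{-1}-\Gamma_z=-Z_z(H^L-z)^{-1}.$$
Integrating over $\eta$ and using (4), (5) and Markov's inequality, we get $\|P^L-\tilde P\|\le e^{-cL}$ outside an event of probability $e^{-cL}$.

Let $T$ be $P$ with the entries $|x-y|>\varepsilon\max(L,|x|)$ deleted. By (5), $\|P-T\|\le e^{-cL}$ with the same kind of probability.

**Comparison of the indices.** Let $\chi$ be a smooth cutoff on scale $L$, equal to $1$ for $|x|\le L/8$ and to $0$ for $|x|\ge L/4$. Then $\chi\tilde P=\chi T$.

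Partition the lattice into cubes of side comparable to $\varepsilon\max(L,|x|)$. The operators $T$ and $\tilde P$ couple each cube to a bounded number of others. On each coupled pair, $\chi$ and $(1-\chi)F$ vary by $O(\varepsilon)$. Their commutators with $T$ and $\tilde P$ therefore have norm $O(\varepsilon)$.

For small $\varepsilon$, Lemma 1 applies to $P$ and $P^L$. Hence, uniformly in $E\in I$,
$$\mathbb P\big(E\notin\operatorname{spec}H^L\ \text{ and }\ \operatorname{Ind}P^L=\operatorname{Ind}P\big)\ge1-e^{-c_1L}. \tag{6}$$

**From fixed energy to fixed filling.** Let $\mathcal N$ count the Kramers pairs of $H(0)$ in an interval of length $w$, and let $P_w$ be the corresponding spectral projection. Spectral averaging over $\omega_{xa}$ alone bounds the mean of $\operatorname{tr}(\mathbf 1_{xa}P_w)$ by $Cw$. Thus $\mathbb E\mathcal N\le CwL^3$.

Fix a large $L$. For $E'$ close enough to $E$, it is then unlikely that $H(0)$ has an eigenvalue between them. By (6), the almost sure indices at $E$ and $E'$ coincide. This gives a single value $\Xi_\infty$ on $I$.

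Next we adapt the argument of Combes, Germinet and Klein [22]. Resampling $\omega_{xa}$ is a semidefinite perturbation of rank two. The resampled count therefore satisfies $\mathcal N^{xa}\ge\mathcal N-1$, and it is independent of $\omega_{xa}$. So
$$\mathbb E\,\mathcal N(\mathcal N-1)\le\tfrac12\sum_{x,a}\mathbb E\big[\operatorname{tr}(\mathbf 1_{xa}P_w)\,\mathcal N^{xa}\big]\le(CwL^3)^2 .$$
Outside an event of probability $e^{-cL}$, all Kramers pairs are thus separated by at least $e^{-c_1L/4}$.

By (6) and Fubini's theorem, we may also assume that the energies in $I$ at which $E\in\operatorname{spec}H^L$ or $\operatorname{Ind}P^L\ne\Xi_\infty$ have total measure at most $e^{-c_1L/2}$. Every interval $(e_{2n}(0),e_{2n+1}(0))$ with $e_{2n}(0)\in J$ then contains an energy of $I$ outside this set. That energy has exactly $2n$ levels below it at every twist, and $\Xi_n=\operatorname{Ind}P^L=\Xi_\infty$. ∎

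## V. Effect of disorder: level statistics in the metal

We turn to Theorem 2. A GUE matrix is normalized to have entries of variance $1/M$. An event is *overwhelming* if its complement has probability smaller than any power of $M$, and such errors are called *negligible*. Set
$$b=\frac1{10\lceil\alpha\rceil},\qquad K=M^{b/1000},\qquad r=M^{-b},\qquad A=r^{\lceil\alpha\rceil}=M^{-1/10},$$
$$\delta=M^{-2+b},\qquad r_0=M^{b/10}\,\delta M^{1/2}.$$

### A. Splitting off local noise

The entries of the $m$-th Fourier coefficient of $Y(k)$ have variance comparable to $(1+|m|)^{-2\alpha}/M$. Since $\alpha>5$, standard Gaussian norm estimates show that $H(k)$ is almost surely $C^2$. With probability tending to one, its $C^2$ norm is bounded by a constant.

The lower bound on the variances lets us split off from $\lambda Y/\sqrt2$ an independent GUE-valued Gaussian field with scalar covariance
$$\mathcal C(k-k')=c\sum_m(1+|m|)^{-2\alpha}e^{im\cdot(k-k')}.$$

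This already shows that the indices exist. Away from the eight time-reversal invariant points, $H(k)$ has a locally bounded density on the Hermitian matrices. Degeneracy has codimension three, so a $C^1$ family over a plane almost surely avoids it. At the eight points, $H(k)$ has a density on the $\theta$-invariant matrices, so only Kramers degeneracy occurs.

Fix $\Pi$, and let $k_*\in\Pi_+$ have in-plane coordinates $(\frac\pi2,\frac\pi2)$. The ball of radius $1$ about $k_*$ meets neither the other five planes nor its own image under $k\to-k$. Let $\zeta$ be a smooth cutoff supported in this ball and equal to $1$ on the ball of radius $\frac12$. Let $q=(q_1,q_2)$ be in-plane coordinates centered at $k_*$.

Let $\varrho$ be a small constant, chosen below. Take of order $r^{-2}$ disjoint balls of radius $r$, centered on $\Pi$ and lying within distance $\varrho/2$ of $k_*$. Their intersections with $\Pi$ are the *cells*. The $j$-th ball carries a rescaled bump function $0\le\chi_j\le1$, equal to $1$ on the concentric ball of radius $r/2$, which we call its *plateau*.

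The Cameron–Martin norm of $\mathcal C$ is dominated by the Sobolev norm of order $\lceil\alpha\rceil$. In that Sobolev norm the functions $A\chi_j$ are orthogonal, with squared norms $O(r^3)$. For a small constant $\tau>0$, the family
$$\{\phi_a\}=\{\tau\zeta,\ \tau q_1\zeta,\ \tau q_2\zeta,\ A\chi_j\}$$
therefore has Cameron–Martin Gram matrix at most the identity. Equivalently, $\mathcal C-\sum_a\phi_a\otimes\phi_a$ is a covariance.

We can thus split off one independent GUE matrix for each $\phi_a$. On the disc $|q|\le\varrho$ of $\Pi$,
$$H(q)=D(q)+\tau\,(G^0+q_1G^1+q_2G^2)+A\sum_j\chi_j(q)G_j. \tag{7}$$
The remainder field $D$, defined on the whole torus, is independent of all these matrices. The matrix $G_j$ affects $H(k)$ only on the $j$-th ball and its time-reversed image.

With probability tending to one, $D$ has bounded $C^2$ norm. We condition on such a $D$ until the last step of Sec. VI.

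### B. Rigidity and thermalization

For a deterministic bounded Hermitian $D'$, let $\mathbf m(z)$ solve
$$-\mathbf m^{-1}=z-D'+\tau^2\langle\mathbf m\rangle,\qquad \operatorname{Im}\mathbf m>0,$$
where $\langle\cdot\rangle$ is the normalized trace. Let $\rho=\pi^{-1}\langle\operatorname{Im}\mathbf m\rangle$, with quantiles $\gamma_i$.

We use two published results on $\tau G^0+D'$. Let $O$ be a deterministic bounded matrix, and let $\rho(\gamma_i)$ and $\rho(\gamma_l)$ exceed a fixed positive constant. Then, overwhelmingly,
$$|e_i-\gamma_i|\le K/M,\qquad |\langle u_i,Ou_l\rangle-\delta_{il}\,o_i|\le KM^{-1/2}, \tag{8}$$
where $o_i=\langle O\operatorname{Im}\mathbf m(\gamma_i)\rangle/\langle\operatorname{Im}\mathbf m(\gamma_i)\rangle$. The first bound is bulk rigidity [24]. The second is eigenstate thermalization [25, Theorem 2.7]. On a bulk interval $\mathbf m$ has a bounded derivative, so $|o_i-o_l|\le C|i-l|/M$ there.

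By Biane [23], $\rho$ and $(\rho^3)'$ are bounded in terms of $\tau$ alone. Consequently $\rho^4$ is Lipschitz as a function of the quantile level. A change of $D'$ moves the quantiles by at most its norm. By equicontinuity, a small change of $D'$ therefore changes $\rho$ uniformly little.

Fix $\kappa>0$. Call $n$ *regular* if $\rho(\gamma_{2n})\ge\kappa$ for $D'=D(0)$. Since $\rho$ has bounded support, all but $C\kappa M$ fillings are regular.

Choose $\varrho$ small in terms of $\kappa$, and fix a regular $n$. At each point of the disc, (8) applies to $H(q)$ for indices within $cM$ of $2n$, by conditioning on everything except $G^0$. The admissible observables include $\partial_aH(q)$, $G^1$, $G^2$, $G_j$ and $H(q)-\tau G^0$, since none involves $G^0$. Below, $n'$ always denotes a filling with $|n'-n|<p$.

The Hellmann–Feynman formula and (8) give $|\nabla g_{n'}|\le CKM^{-1/2}$ overwhelmingly at each fixed point. Also $|\nabla g_{n'}|\le C$ almost everywhere. Integrate along the segments between points of a grid of mesh $M^{-5}$, and take a union bound. Overwhelmingly, for all $q,q'$ in the disc,
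$$|g_{n'}(q)-g_{n'}(q')|\le CKM^{-1/2}|q-q'|+M^{-3}. \tag{9}$$

### C. Small gaps

**Lemma 2.** *Let $H=D'+hG$, with $D'$ a fixed Hermitian matrix and $G$ GUE, and put $\eta=\min(M^{-1},hM^{-1/2})$. Fix $i$. Let $\mathcal R$ be the event that*

- *for all $y\ge1$, at most $CKy$ eigenvalues lie within $y/M$ of $e_i$;*
- *the numbers $\langle u_l,Gu_l\rangle$ with $|e_l-e_i|\le2/M$ differ by at most $CKM^{-1/2}$.*

*Then, for every $\delta'>0$,*
$$\mathbb P(\mathcal R,\ e_{i+1}-e_i\le\delta')\le C'K^9(\delta'/\eta)^3 .$$

*Proof.* Put $t_0=\eta/K^3$. We may assume $2\delta'\le t_0$. Consider first the part of the event on which $\langle u_i,Gu_i\rangle\le0$.

For $0<t\le t_0$, keep the eigenvectors and $e_1,\dots,e_i$ fixed. Raise each $e_l$ with $l>i$ by
$$t_l=t\,\big(1-M(e_l-e_i)\big)_+ .$$
This map is injective and preserves the order of the levels. It moves at most $CK$ of them, so its Jacobian is $1-o(1)$.

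The joint density of eigenvalues and eigenvectors is the squared Vandermonde determinant times $\exp(-\frac M2\operatorname{tr}G^2)$. Its factors change as follows.

- The $i$-th gap lands in $[t,t+\delta']$, which gains a factor of at least $(t/\delta')^2$. The other distances from moved levels to $e_1,\dots,e_i$ increase.
- The distance from a moved level to a higher level $e_{l'}$ shrinks by a relative amount of at most $tM\min\{1,[M(e_{l'}-e_i)]^{-1}\}$. These amounts sum to $O(tMK^2\log M)=o(1)$.
- The Gaussian exponent changes by
$$-\frac Mh\sum_lt_l\langle u_l,Gu_l\rangle-\frac M{2h^2}\sum_lt_l^2\ \ge\ -o(1),$$
because $\langle u_l,Gu_l\rangle\le CKM^{-1/2}$ for the moved levels.

So the image has at least $c(t/\delta')^2$ times the original probability. The images for $t=2\delta',4\delta',6\delta',\dots\le t_0$ are disjoint. Summing over them bounds the original probability by $C'(\delta'/t_0)^3$.

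If $\langle u_i,Gu_i\rangle>0$, lower the levels below $e_{i+1}$ in the same way. ∎

By (8), $\mathcal R$ is overwhelming for $H(q)$ when $|i-2n|$ is bounded and $G$ is any normalized combination of $G^0,G^1,G^2$. For $G^0$ itself, use
$$\tau\langle u_l,G^0u_l\rangle=e_l-\langle u_l,(H-\tau G^0)u_l\rangle .$$
Taking $G=G^0$ gives, up to negligible terms,
$$\mathbb P\big(e_{i+1}(q)-e_i(q)\le\delta'\big)\le CK^9(\delta'M)^3. \tag{10}$$

For $q\ne q'$, take the combination $G$ whose coefficient vector lies in the span of $(1,q)$ and $(1,q')$ and is orthogonal to $(1,q)$. Then $H(q')=D'+hG$ with $h\ge c|q-q'|$, and the pair $(H(q),D')$ is independent of $G$. Apply Lemma 2 conditionally on this pair, and then (10):
$$\mathbb P\big(g_n(q)\le2\delta,\ g_{n'}(q')\le C\delta\big)\le CK^{18}(\delta M)^3\Big[(\delta M)^3+\frac{(\delta M^{1/2})^3}{|q-q'|^3}\Big]. \tag{11}$$

For a point $q^0$ of a cell, let $\mathcal B(q^0)$ be the event that both of the following hold:

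- $g_n(q^0)\le2\delta$;
- $g_{n'}(q)\le10\delta$ for some $n'$ and some $q$ in that cell with $|q-q^0|\ge r_0$.

By (9), we may replace $q$ by a point of a grid of mesh $\delta M^{1/2}/K$, at the cost of replacing $10\delta$ by $C\delta$. Summing (11) over this grid gives
$$\mathbb P(\mathcal B(q^0))\le CK^{20}(\delta M)^3\Big[r^2\delta M^2+\frac{\delta M^{1/2}}{r_0}\Big]\le CK^{20}(\delta M)^3M^{-b/10}. \tag{12}$$

## VI. Distribution of the Z₂ invariant

### A. A product of independent signs

Let $\mathcal P$ be a product of distinct signs $\nu_{n'}(\Pi')$ that contains $\nu_n(\Pi)$. By Fourier analysis on $\{\pm1\}^{6p}$, it suffices to prove
$$M^{-1}\sum_n|\mathbb E\mathcal P|\to0$$
for each of the finitely many patterns of such products.

Let $\mathcal S$ denote all the randomness except the $G_j$. It determines the signs of the other planes, the boundary term in (1), and the curvature outside the cells. Hence
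$$\mathcal P=\xi_0\prod_j\xi_j,\qquad \xi_j=\exp\Big(-\frac i2\sum_{n'}\int_{\text{cell }j}\mathcal F_{n'}\Big),$$
where the sum runs over the factors of $\mathcal P$ on $\Pi$. The phase $\xi_0$ is determined by $\mathcal S$, and $\xi_j$ depends only on $\mathcal S$ and $G_j$.

The flux through a cell is fixed modulo $2\pi$ by the data on its boundary. Given $\mathcal S$, the $\xi_j$ are therefore independent, and each takes two opposite values. If $w_j$ is the smaller of the two conditional probabilities, then
$$|\mathbb E(\mathcal P\mid\mathcal S)|=\prod_j(1-2w_j)\le e^{-2\sum_jw_j}. \tag{13}$$

### B. Exchanging two levels

Choose *base points* $q^0$ on a grid of spacing $3r_0$, keeping those whose disc of radius $r_0$ lies in a plateau. There are at least $cr_0^{-2}$ of them.

Fix a base point in cell $j$. Write $H(q^0)=D'+AG_j$, where $D'$ is determined by $\mathcal S$. Let $P$ now project on levels $2n$ and $2n+1$ of $H(q^0)$, and let $Q=1-P$. Using Pauli matrices on $\operatorname{Ran}P$, write
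$$PH(q^0)P=\bar e+d\cdot\sigma,\qquad QH(q^0)Q=\bar e+B .$$
Let $d_*\cdot\sigma$ and $v_a\cdot\sigma$ be the traceless parts of $PD'P$ and $P\,\partial_aH(q^0)P$. On the plateau, the derivatives of $H$ do not involve $G_j$.

A *fibre* is a set of configurations with fixed $\mathcal S,P,\bar e,B$. Its free coordinate is $d\in\mathbb R^3$, with $|d|<\|B^{-1}\|^{-1}$. By Weyl's integration formula, the conditional density of $d$ is proportional to
$$e^{-MA^{-2}|d-d_*|^2}\det(B^2-|d|^2)^2. \tag{14}$$

Call a fibre *good* if the first two derivatives of $H$ on the plateau are bounded by $C$, and if:

1. $\|B^{-1}\|\le K^4M$, and $g_{n'}(q^0)\ge(K^4M)^{-1}$ for $n'\ne n$;
2. $\||B|^{-1/2}Q\,\partial_aH(q^0)P\|^2\le M^{2/3}$ for $a=1,2$;
3. $|y_1v_1+y_2v_2|\ge|y|M^{-1/2}/K$ for all $y\in\mathbb R^2$;
4. $|d_*|\le K^2AM^{-1/2}$.

Let $\mathcal T(q^0)$ be the event that the fibre is good and $|d|\le2K/M$. We check that $\mathbb P(\mathcal T(q^0))\to1$, uniformly in $q^0$.

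*Condition 1* follows from (10).

*Condition 2.* Bound the squared norm by
$$\sum_{i\in\{2n,2n+1\}}\ \sum_{l\notin\{2n,2n+1\}}\frac{|\langle u_l,\partial_aH\,u_i\rangle|^2}{|e_l-\bar e|}.$$
By (8) and condition 1, the indices with $|l-2n|\le M^{1/2}$ contribute at most $CK^6M^{1/2}$. The other levels are at distance at least $cM^{-1/2}$ from $\bar e$, so they contribute at most $CM^{1/2}$.

*Condition 3.* Condition on $H(q^0)$ and $G_j$. The pair $(G^1,G^2)$ keeps a nondegenerate Gaussian part, so $(v_1,v_2)\in\mathbb R^6$ is Gaussian with covariance at least $c/M$. The probability that either vector is within $2M^{-1/2}/K$ of the line spanned by the other is $O(K^{-2})$.

*Condition 4 and the bound on $d$.* Rigidity gives $|d|\le2K/M$. The matrix $(d-d_*)\cdot\sigma$ is the traceless part of $APG_jP$, which has norm at most $CKAM^{-1/2}$ by (8).

On a good fibre, the Gaussian factor in (14) is constant up to a factor $1+o(1)$ on $|d|\le2K/M$. The determinant is even in $d$, maximal at $d=0$, and constant up to a factor $1+o(1)$ on $|d|\le\delta$. Let $\hat v$ be a unit normal to $v_1$ and $v_2$. It follows that
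$$\mathbb P\big(|d|\le\delta,\ |d\cdot\hat v|\ge\delta/4\ \big|\ \text{fibre}\big)\ge cK^{-3}(\delta M)^3\,\mathbb P\big(|d|\le2K/M\ \big|\ \text{fibre}\big). \tag{15}$$
It also follows that the exchange $d\to-d$ changes the density on $|d|\le\delta$ only by a factor $1+o(1)$.

Let $\mathcal E(q^0)$ be the event that the fibre is good, $|d|\le\delta$, $|d\cdot\hat v|\ge\delta/4$, and $\mathcal B(q^0)$ does not occur.

**Lemma 3.** *On $\mathcal E(q^0)$, the exchange $d\to-d$ reverses $\xi_j$.*

*Proof.* The exchange is the endpoint of the path
$$H^t(q)=H(q)-2t\,\chi_j(q)\,d\cdot\sigma,\qquad 0\le t\le1 .$$
It changes each gap by at most $4\delta$. All the gaps $g_{n'}$ thus stay above $6\delta$ in the part of the cell where $|q-q^0|\ge r_0$. For $n'\ne n$ they also stay open where $|q-q^0|\le r_0$, by condition 1 and $r_0\ll(K^4M)^{-1}$. The fluxes for $n'\ne n$ are therefore unchanged.

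By Stokes' theorem, the flux for $n$ changes by $2\pi$ times the Chern number of the occupied states on the surface of the cylinder
$$\{(y,t):\ y=q-q^0,\ |y|\le r_0,\ 0\le t\le1\},$$
provided the gap is open on that surface. We now show that it is, and compute this number.

Up to a scalar and an error $O(r_0^2)$, the $P$-block of $H^t(q)$ is $f\cdot\sigma$, where
$$f(y,t)=(1-2t)\,d+y_1v_1+y_2v_2 .$$
On the two ends of the cylinder, $|f|\ge|d\cdot\hat v|\ge\delta/4$. On its side, condition 3 gives $|f|\ge\delta(M^{b/10}/K-1)\ge\delta/4$.

Scale the off-diagonal blocks and the $O(r_0^2)$ error continuously to zero. Throughout this deformation, levels $2n$ and $2n+1$ stay within $O(r_0)$ of $\bar e$. At such an energy $z$, the $Q$-block minus $z$ equals
$$|B|^{1/2}\big(\operatorname{sgn}B+o(1)\big)|B|^{1/2}.$$
By conditions 1 and 2, its contribution to the Schur complement on $\operatorname{Ran}P$ has norm at most
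$$C\big(r_0^2M^{2/3}+r_0^4K^4M\big)=o(\delta).$$
If the two levels coincided at $z$, that $2\times2$ Schur complement would vanish, forcing $|f|=o(\delta)$. So the gap stays open on the surface of the cylinder.

At the end of the deformation the matrix is block diagonal. The $Q$-block is gapped on the solid cylinder and contributes nothing. The $P$-block contributes, up to sign, the degree of $f/|f|$. The map $f$ is an affine isomorphism vanishing at the interior point $(0,\frac12)$, so this degree is $\pm1$. The flux changes by $\pm2\pi$, and $\xi_j$ is reversed. ∎

### C. Counting the exchanges

On $\mathcal E(q^0)$, and on its image under the exchange, $g_n\le2\delta$ at $q^0$ and $g_n>6\delta$ at the other base points of the cell. The events $\mathcal E(q^0)$ of one cell are therefore disjoint, and so are their images.

Together, the exchanges define an injective map on the union of these events. It reverses $\xi_j$ and reduces conditional probabilities by at most a factor of two. The rarer value of $\xi_j$ thus has at least the probability of the part of the union where it occurs, and at least half the probability of the remaining part. Hence
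$$3w_j\ge\sum_{q^0\in\text{cell }j}\mathbb P(\mathcal E(q^0)\mid\mathcal S).$$
By (15),
$$\mathbb P(\mathcal E(q^0)\mid\mathcal S)\ge cK^{-3}(\delta M)^3\,\mathbb P(\mathcal T(q^0)\mid\mathcal S)-\mathbb P(\mathcal B(q^0)\mid\mathcal S).$$

Average over all base points and apply Markov's inequality. With probability tending to one, both of the following hold:

- the average of $\mathbb P(\mathcal T(q^0)\mid\mathcal S)$ is at least $\frac12$;
- by (12), the average of $\mathbb P(\mathcal B(q^0)\mid\mathcal S)$ is at most $K^{20}(\delta M)^3M^{-b/20}$.

Since $K^{23}\ll M^{b/20}$, on this event
$$\sum_jw_j\ge c\,r_0^{-2}K^{-3}(\delta M)^3=cK^{-3}M^{4b/5}\ge M^{b/2}.$$

By (13), $\mathbb E(\mathcal P\mid D)\to0$, uniformly over bounded $D$ and the fillings regular for it. Averaging over $n$ and $D$ gives
$$\limsup_{M\to\infty}M^{-1}\sum_n|\mathbb E\mathcal P|\le C\kappa .$$
Since $\kappa$ was arbitrary, Theorem 2 follows. ∎

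## VII. Conclusions

In a mobility gap, the supercell computation of Ref. [5] returns the index of the infinite system, with an error probability exponentially small in the linear size. In the mean-field metal it returns a fair coin, whatever the topology of the clean bands.

Theorem 2 has two further consequences, which could be tested in simulations.

Firstly, the value $\frac12$ is visible in a single sample. The average of $\Xi_n$ over $p$ consecutive fillings has second moment at most $1/p+2\Delta_n$. Letting $M\to\infty$ and then $p\to\infty$ shows that the fraction of fillings with $\Xi_n=-1$ tends to $\frac12$ in probability. The same argument applies to the band indices $\Xi_n\Xi_{n+1}$, so half of the Kramers bands are Z₂-odd.

Secondly, the strong invariant can be computed from the pair of planes normal to any of the three axes. In a mobility gap the three answers agree with probability at least $1-e^{-cL}$, since the gap is open on the whole torus. In the metal they become independent, and agree with limiting probability $\frac14$. Comparing the three axes therefore distinguishes the two regimes in a sample-by-sample way.

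Whether the fair-coin law holds for strictly finite-range hopping, at fixed disorder and $L\to\infty$, is not settled here.
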